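\documentclass[a4paper,12pt]{amsart}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{fact}[theo]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\jet}{jet}

\title[Recursive saturation and valuations]{Recursive saturation of real closed fields and their o-minimal expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Aquino, Kuhlmann and Lange characterized the recursively saturated real closed fields by three valuation theoretic conditions and a fourth condition on all realized types. They asked whether the fourth is redundant. We show that it is not, but that it can be replaced by a condition on the series $\sum_{n\in X}t^n$ for a single infinitesimal $t$. The resulting characterization holds for the theory of an o-minimal expansion of the real field exactly when that theory is polynomially bounded. A second characterization holds for every o-minimal expansion of a real closed field. We also show that the number of parameters cannot be bounded: for each $n$, every such o-minimal theory has a model that realizes all types over $n$ parameters and omits a computable type over $n+1$ parameters.
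\end{abstract}

\maketitle

\section{Introduction}

The following effective form of saturation goes back to Barwise and Schlipf \cite{bs}.

\begin{dfn}
A structure $M$ in a computable language is \emph{recursively saturated} if it realizes every finitely satisfiable set $\tau(x,\bar a)$, where $\bar a$ is a finite tuple from $M$ and $\tau(x,\bar y)$ is a computable set of formulas.
\end{dfn}

\noindent
Valuation theoretic descriptions of $\kappa$-saturation are known for real closed fields \cite{kkmz} and for their polynomially bounded o-minimal expansions \cite{dk}. Recursive saturation was described by Harnik and Ressayre for divisible ordered abelian groups, and by D'Aquino, Kuhlmann and Lange \cite{dkl} for real closed fields. The theorem of \cite{dkl}, recalled as Theorem \ref{DKL}, has one condition that is not about the valuation: every realized type must be computable in a member of a Scott set. That paper closes by asking whether this condition follows from the other three.

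We improve the theorem of \cite{dkl} in three ways.

First, we eliminate types from it (Theorem \ref{main}). It is enough to test the series $\sum_{n\in X}t^n$ for one infinitesimal $t$, and to require pseudo limits only of sequences that are computable without an oracle. For pure fields these sequences can be described by polynomials alone (Proposition \ref{roots}).

Second, we pass to o-minimal expansions. Theorem \ref{main} covers the polynomially bounded theories with archimedean prime model, and its conclusion fails for every theory that is not polynomially bounded (Proposition \ref{notpb}). Theorem \ref{general} gives a characterization for all o-minimal expansions of real closed fields, with no assumption on growth, on the prime model, or on decidability.

Third, we show that Theorem \ref{main} is sharp. None of its four conditions can be dropped. In particular, the question of \cite{dkl} has a negative answer for every Scott set other than $\R$ (Proposition \ref{hahn}). Moreover, no bound can be placed on the transcendence degree in the condition on pseudo limits, either here or in the characterization of $\aleph_0$-saturation in \cite{kkmz} (Theorem \ref{hier} and Corollary \ref{hiercor}).

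\section{Preliminaries}

\subsection{Scott sets}

For computability purposes a real is identified with its left cut in $\Q$.

\begin{dfn}
A nonempty $S\subseteq\R$ is a \emph{Turing ideal} if it contains every real computable from finitely many of its members. A subset of $\omega$, a tree, or a set of formulas is \emph{in $S$} if it is computable in a member of $S$. A Turing ideal $S$ is a \emph{Scott set} if every infinite subtree of $2^{<\omega}$ in $S$ has a path in $S$.
\end{dfn}

For $X\subseteq\omega$ put $\rho(X)=\sum_{n\in X}3^{-n}$. For $\sigma\in2^n$ let $I_\sigma$ be the closed interval with left endpoint $\sum_{i<n}\sigma(i)3^{-i}$ and length $\frac32\cdot3^{-n}$. Then $I_{\sigma0}$ and $I_{\sigma1}$ are disjoint subintervals of $I_\sigma$, and $\rho(X)$ is the only real in all the $I_{X\upharpoonright n}$. Hence $X$ and $\rho(X)$ are Turing equivalent.

\subsection{Natural valuations}

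Let $M$ be a real closed field. We write $v$ for its natural valuation, $G$ for the value group, $k\subseteq\R$ for the residue field, and $\res$ for the residue map. The natural valuation of the ordered group $G$ is $w$, so $w(g)>w(h)$ means that $n|g|<|h|$ for all $n$. We call $\Gamma=w(G\setminus\{0\})$ the \emph{value set}. For $g>0$ and $w(h)\ge w(g)$ put
\[
(h:g)=\sup\{q\in\Q\mid qg<h\}.
\]
For fixed $g$, these reals form the \emph{archimedean component} $A_g$. Dense orders are understood to be nonempty.

\begin{fact}\label{cut}
Let $K$ be a subgroup of an ordered abelian group with natural valuation $v$. If $v(x-y)>v(x-d)$ for all $d\in K$, then $x-d$ and $y-d$ always have the same sign. So $x$ and $y$ have the same cut over $K$.
\end{fact}

Our sequences have length $\omega$. A sequence $(b_n)$ is \emph{pseudo Cauchy} if the values $\gamma_n=v(b_{n+1}-b_n)$ increase strictly, and $y$ is a \emph{pseudo limit} if $v(y-b_n)=\gamma_n$ for all $n$. It is equivalent to ask that $v(y-b_n)\ge\gamma_n$ for all $n$, or that
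\begin{equation}\label{pl}
|y-b_n|\le2|b_{n+1}-b_n|\qquad\text{for all }n.
\end{equation}
The closed intervals described by \eqref{pl} are nested. If $t>0$ is infinitesimal and $X\subseteq\omega$ is infinite, the partial sums of $\sum_{n\in X}t^n$ form a pseudo Cauchy sequence. We call its pseudo limits the pseudo limits of the series.

\begin{fact}\label{read}
Let $t>0$ be infinitesimal.
\begin{enumerate}[(a)]
\item When defined, $\res(y)$ is computable in $\tp(y)$, and $(v(y):v(t))$ is computable in $\tp(y,t)$. This is trivial for rational values. For irrational values the left cuts are $\{q\mid q<y\}$ and $\{q\mid |y|<t^q\}$. In particular, every set in $k$ is computable in $\tp(u)$ for some $u\in M$.
\item If $y$ is a pseudo limit of $\sum_{n\in X}t^n$, then $X$ is computable in $\tp(y,t)$. Indeed, $n\in X$ if and only if $y-\sum_{i\in X,\,i<n}t^i>t^n/2$.
\end{enumerate}
\end{fact}

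\subsection{O-minimal theories and computable sequences}

Throughout, $T$ is a complete o-minimal theory, in a computable language, that extends the theory RCF of real closed ordered fields. We do not assume that $T$ is decidable. We use basic o-minimality freely; see \cite{vdd}. The definable closure $\dcl(A)$ is an elementary substructure, and a $1$-type over it is determined by its cut. The operator $\dcl$ is a pregeometry, whose dimension we denote by $\dim$. A tuple is independent exactly when it lies in no closed $\emptyset$-definable set with empty interior. If $\bar a$ is independent, every $\emptyset$-definable set containing $\bar a$ is a neighbourhood of $\bar a$, and every $\emptyset$-definable function is $C^2$ near $\bar a$.

The theory $T$ is \emph{polynomially bounded} if, in each of its models, each definable unary function $f$ satisfies $|f(x)|\le x^j$ for some $j\in\omega$ and all large $x$. We say that $T$ has \emph{finite rank} if every model of the form $\dcl(\bar a)$, with $\bar a$ finite, has a finite value set. The next lemma is a weak form of the well-known valuation inequality. It applies in particular to RCF.

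\begin{lem}\label{rank}
If $T$ is polynomially bounded and its prime model is archimedean, then $T$ has finite rank.
\end{lem}

\begin{proof}
Let $a_1,\dots,a_m$ be positive infinite with $a_i^j<a_{i+1}$ for all $j$, and put $K_i=\dcl(a_1,\dots,a_i)$. Then $a_1>K_0$. Suppose $a_i>K_{i-1}$. Each element of $K_i$ is $f(a_i)$ with $f$ definable over $K_{i-1}$, so it is bounded by a power of $a_i$. Hence $a_{i+1}>K_i$. Thus the $a_i$ are independent, and the value set of $\dcl(\bar a)$ has at most $\dim\bar a$ elements.
\end{proof}

A \emph{name} for $b\in\dcl(\bar a)$ is a formula $\theta(x,\bar y)$ such that $\theta(x,\bar a)$ defines $b$. With oracle $\tp(\bar a)$ one can list all names and decide every formula about named elements. All computations with elements are carried out on names.

\begin{dfn}
A sequence in $\dcl(\bar a)$ is \emph{computable over $\bar a$} if it has a computable sequence of names. It is \emph{relatively computable over $\bar a$} if it has a sequence of names computable in $\tp(\bar a)$. It is \emph{$S$-computable over $\bar a$} if it has a sequence of names in $S$. When $\bar a$ is not mentioned, we mean ``over some finite tuple''.
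\end{dfn}

By Fact \ref{read}(a), $k$-computable sequences are relatively computable. Given a tuple of variables, fix an effective list $(\varphi_i)$ of the formulas in those variables, and regard complete types as elements of $2^\omega$. For $\sigma\in2^s$ let $\varphi_\sigma$ be the conjunction, over $i<s$, of $\varphi_i$ if $\sigma(i)=1$ and of $\neg\varphi_i$ otherwise. The following lemma removes the oracle by slowing a sequence down.

\begin{lem}\label{slow}
\begin{enumerate}[(a)]
\item If a sequence $(\bar b_n)$ of tuples of fixed length is relatively computable over $\bar a$, then $(\bar b_{e(s)})_s$ is computable over $\bar a$ for some nondecreasing unbounded $e\colon\omega\to\omega$.
\item A pseudo Cauchy sequence that is relatively computable over $\bar a$ has the same pseudo limits as some pseudo Cauchy sequence that is computable over $\bar a$.
\end{enumerate}
\end{lem}

\begin{proof}
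(a) Let the Turing functional $\Phi$ compute the names from $\tp(\bar a)$. For $\sigma\in2^s$, let $e(\sigma)$ be the largest $n\le s$ such that $\Phi^\sigma(n)$ outputs a formula in the variables $\bar x,\bar y$ within $s$ steps, and let $\theta_\sigma$ be that formula. If there is no such $n$, let $e(\sigma)=0$ and let $\theta_\sigma$ be a fixed name for $\bar b_0$. The function $e(s)=e(\tp(\bar a)\upharpoonright s)$ is nondecreasing and unbounded, and
\[
\bigvee_{\sigma\in2^s}\big(\varphi_\sigma(\bar y)\wedge\theta_\sigma(\bar x,\bar y)\big)
\]
is a name for $\bar b_{e(s)}$.

(b) Let $(b_n)$ be the sequence, and put $d_n=|b_{n+1}-b_n|$ and $\gamma_n=v(d_n)$. Apply (a) to the triples $(b_n,b_{n+1},b_{n+2})$. Writing $e$ for $e(s)$, put
\[
c_s=b_{e+1}+(d_e\,d_{e+1}^{\,s})^{1/(s+1)},\qquad \delta_s=\frac{\gamma_e+s\gamma_{e+1}}{s+1}.
\]
The sequence $(c_s)$ is computable over $\bar a$. We have $\gamma_e\le\delta_s<\gamma_{e+1}$, and the $\delta_s$ increase strictly, whether or not $e(s)$ changes. Let $x$ be a pseudo limit of $(b_n)$ in an elementary extension. Then $v(x-c_s)=\delta_s$, so $(c_s)$ is pseudo Cauchy with pseudo limit $x$. For either sequence, $y$ is a pseudo limit exactly when $v(x-y)>\gamma_n$ for all $n$.
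\end{proof}

\section{Background on saturation and recursive saturation}

We state the two results closest to ours. The first is the case $\kappa=\aleph_0$ of a theorem on $\kappa$-saturation.

\begin{theo}[{\cite[Theorem 6.2]{kkmz}}]\label{KKMZ}
A real closed field is $\aleph_0$-saturated if and only if $G$ is $\aleph_0$-saturated, $k=\R$, and pseudo limits exist for all pseudo Cauchy sequences lying in subfields of finite transcendence degree.
\end{theo}

\begin{theo}[\cite{dkl}]\label{DKL}
A real closed field is recursively saturated if and only if the following hold for some Scott set $S$.
\begin{enumerate}[(i)]
\item The group $G$ is recursively saturated and has $S$ as each of its archimedean components.
\item The residue field is $S$.
\item Every $S$-computable pseudo Cauchy sequence has a pseudo limit.
\item The type of every finite tuple is in $S$.
\end{enumerate}
\end{theo}

By the theorem of Harnik and Ressayre, proved in full in \cite[Section 4]{dkl}, condition (i) says that $\Gamma$ is dense without endpoints and that every $A_g$ equals $S$.

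Both of our characterizations rest on the next lemma. It is the standard link between recursive saturation and Scott sets (see \cite{mm} and \cite[Section 1]{dklm}), with the Scott set identified as in \cite{dkl}.

\begin{lem}\label{crit}
A model $M$ of $T$ is recursively saturated if and only if
\begin{enumerate}
\item[$(\alpha)$] $k$ is a Scott set;
\item[$(\beta)$] $\tp(\bar a)$ is in $k$ for every finite tuple $\bar a$ from $M$;
\item[$(\gamma)$] if $\bar a$ is from $M$, $x\notin\dcl(\bar a)$ lies in an elementary extension, and $\tp(x,\bar a)$ is in $k$, then the cut of $x$ over $\dcl(\bar a)$ is realized in $M$.
\end{enumerate}
In that case $M$ realizes every finitely satisfiable set $\tau(x,\bar a)$ in $k$.
\end{lem}

\begin{proof}
Let $M$ be recursively saturated, and let $\tau(x,\bar a)$ be finitely satisfiable and computable in $\tp(\bar a)$. Consider the implications $\varphi_\sigma(\bar y)\to\psi(x,\bar y)$ such that the reduction with oracle $\sigma$ puts $\psi$ into $\tau$. They form a computably enumerable set, which by Craig's trick is equivalent to a computable one. At $\bar a$ this set is equivalent to $\tau$. So $\tau$ is realized. By Fact \ref{read}(a), adding a parameter gives the last assertion and $(\gamma)$.

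If a real $r$ is computable in $\tp(\bar a)$, then realizing $\{q<x\mid q<r\}\cup\{x\le q\mid q\ge r\}$, with $q$ rational, shows that $r\in k$. If an infinite tree $\mathcal T$ is computable in $\tp(\bar a)$, we realize the formulas $\bigvee_{\sigma\in\mathcal T\cap2^n}x\in I_\sigma$. The residue of a realization is $\rho(X)$ for a path $X$. Any finitely many members of $k$ are computable in a single $\tp(\bar a)$, so $(\alpha)$ holds. Taking $r=\rho(\tp(\bar a))$ gives $(\beta)$.

Conversely, assume $(\alpha)$--$(\gamma)$, and let $\tau(x,\bar a)$ be computable and finitely satisfiable. Consider the strings $\sigma$ such that $\varphi_\sigma(x,\bar a)$ is satisfiable together with the first $|\sigma|$ formulas of $\tau$. They form an infinite tree computable in $\tp(\bar a)$. By $(\alpha)$ and $(\beta)$ it has a path in $k$, which is a complete type extending $\tau$. This type is realized either in $\dcl(\bar a)$ or, by $(\gamma)$, in $M$.
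\end{proof}

\section{Recursively saturated real closed fields and expansions of finite rank}

\begin{theo}\label{main}
Let $M$ be a real closed field or, more generally, a model of a theory $T$ of finite rank. Then $M$ is recursively saturated if and only if
\begin{enumerate}[(i)]
\item $\Gamma$ is dense without endpoints, and $A_g=k$ for all $g>0$;
\item $k$ is a Scott set;
\item every computable pseudo Cauchy sequence has a pseudo limit in $M$;
\item for some infinitesimal $t>0$, every infinite $X\subseteq\omega$ such that $\sum_{n\in X}t^n$ has a pseudo limit in $M$ is in $k$.
\end{enumerate}
The conditions are necessary for arbitrary $T$, and then {\rm(iv)} holds for every infinitesimal $t>0$.
\end{theo}

\begin{proof}
Suppose that $M$ is recursively saturated. Lemma \ref{crit} gives (ii), and together with Fact \ref{read}(b) it gives (iv) for every $t$. Realizing \eqref{pl} gives (iii).

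For (i), consider the following four partial types, in which $n$ ranges over the positive integers, $b$ is positive infinite, and $c$ exceeds all powers of $b$:
\begin{equation}\label{dense}
\{n\le x\},\quad \{n\le x\le b^{1/n}\},\quad \{b^n\le x\le c^{1/n}\},\quad \{b^n\le x\}.
\end{equation}
They are computable and finitely satisfiable. Their realizations show that $\Gamma$ is nonempty, dense and without endpoints. Now let $g=v(t)>0$ with $t>0$. For $r\in k$, a realization $y$ of
\begin{equation}\label{comp}
\{t^{q'}\le x\le t^q\mid q,q'\in\Q,\ q<r<q'\}
\end{equation}
has $(v(y):g)=r$. So $k\subseteq A_g$. The reverse inclusion follows from $(\beta)$ and Fact \ref{read}(a).

\medskip
Suppose now that $T$ has finite rank and that (i)--(iv) hold. We verify the conditions of Lemma \ref{crit}. Condition $(\alpha)$ is (ii). By Lemma \ref{slow}(b), condition (iii) extends to relatively computable sequences.

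For $(\beta)$, let $X=\tp(\bar a)$, an infinite subset of $\omega$, and take $t$ as in (iv). The partial sums of $\sum_{n\in X}t^n$ are relatively computable over $\bar at$. So the series has a pseudo limit, and $X$ is in $k$ by (iv).

For $(\gamma)$, let $K=\dcl(\bar a)$, let $x\notin K$, and suppose that $p=\tp(x,\bar a)$ is in $k$. Put
\[
L=\dcl(\bar a,x),\qquad H=v(K^\times),\qquad \Delta=\{v(x-d)\mid d\in K\}.
\]
We use the division into cases of \cite{kkmz,dkl}.

\medskip\noindent
{\bf Case} 1 ({\em Immediate}): $\Delta$ has no maximum.

The value set of $L$ is finite, and it is nonempty because $\Delta$ is infinite. Choose a positive infinitesimal $\varepsilon\in L$ with $w(v(\varepsilon))$ maximal. For $y,z\in L$,
\[
v(y)>v(z)\iff |y|^n<\varepsilon|z|^n\ \text{ for some }n\ge1.
\]
So this relation is computably enumerable in $p$. List $K$ as $d_0,d_1,\dots$, computably in $p$. Put $b_0=d_0$. Given $b_n$, search for $b_{n+1}\in K$ such that $v(x-b_{n+1})$ exceeds both $v(x-b_n)$ and $v(x-d_n)$. The search succeeds by the case assumption. The sequence $(b_n)$ is pseudo Cauchy with pseudo limit $x$. It is $k$-computable, so it has a pseudo limit $y\in M$. For all $n$,
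\[
v(x-y)\ge v(x-b_{n+1})>v(x-d_n).
\]
By Fact \ref{cut}, $y$ realizes the cut of $x$.

\medskip\noindent
{\bf Case} 2 ({\em Residue}): $\max\Delta=v(x-d)=v(c)$ with $c,d\in K$.

The residue of $(x-d)/c$ is computable in $p$. So it is the residue of some $u\in M$. Then $v(x-d-cu)>v(c)=\max\Delta$, and $d+cu$ realizes the cut by Fact \ref{cut}.

\medskip\noindent
{\bf Case} 3 ({\em Value}): $\max\Delta=v(x-d)=g\notin H$, with $d\in K$.

The value set of $L$ is finite, so we may choose $\delta\in H$ with $w(g-\delta)$ maximal. Put $g'=g-\delta$. We look for $h'\in G$ with the same cut over $H$ as $g'$.

Suppose first that $w(g')=w(e)$ for some positive $e\in H$. The real $r=(g':e)$ is computable in $p$, so $r\in k=A_e$. Take $h'\in G$ with $(h':e)=r$. Then $w(g'-h')>w(g')\ge w(g'-\delta')$ for all $\delta'\in H$, and Fact \ref{cut} applies.

Otherwise $w(g')$ lies outside the finite set $w(H\setminus\{0\})$. By (i), there is $h'\in G$ with the sign of $g'$ such that $w(h')$ has the same position relative to this finite set. Again $h'$ and $g'$ have the same cut over $H$.

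Now take $u\in M$ with the sign of $x-d$ and with $v(u)=\delta+h'$. The values $v(u)$ and $v(x-d)$ lie outside $H$ and have the same cut over $H$. So $u$ and $x-d$ have the same cut over $K$, and $d+u$ realizes the cut of $x$.
\end{proof}

Conditions (i), (ii) and (iv) involve only the underlying ordered field. For pure fields we can also remove the formulas from (iii).

\begin{prop}\label{roots}
A sequence $(b_n)$ in a real closed field is computable if and only if there are an algebraically independent tuple $\bar a$ and a computable sequence of pairs $(Q_n,j_n)$, with $0\ne Q_n\in\Z[\bar Y,X]$, such that $b_n$ is the $j_n$-th root of $Q_n(\bar a,X)$. Here the roots in the field are listed in increasing order, with multiplicity.
\end{prop}

\begin{proof}
Such pairs clearly yield names. For the converse, we may replace the parameters by a transcendence basis $\bar a$ of the field they generate, substituting a fixed name for each parameter. We must turn a name $\theta$ for an element $b$ into a pair, without consulting $\tp(\bar a)$.

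By effective quantifier elimination, we may assume that $\theta$ is a Boolean combination of sign conditions on nonzero integer polynomials. Let $P=\sum_{i\le d}c_i(\bar Y)X^i$, with $c_d\neq0$, be their product. Then $P(\bar a,X)\ne0$. Also $P(\bar a,b)=0$, since otherwise $\theta$ would hold near $b$. Let $J$ be the number of roots of $P(\bar a,X)$ that are at most $b$.

Using quantifier elimination again, compute nonzero $p_1,\dots,p_m\in\Z[\bar Y]$ and a function $f\colon\{\pm1\}^m\to\Z$ such that
\[
J=f(\sgn p_1(\bar a),\dots,\sgn p_m(\bar a)).
\]
No $p_i(\bar a)$ vanishes, by independence. By Fourier expansion on $\{\pm1\}^m$, the function $2^mf$ is an integer combination of products of coordinates. So we can compute a list $q_1,\dots,q_N$, each entry being plus or minus a product of some of the $p_i$, with
\[
2^mJ=\sum_{l=1}^N\sgn q_l(\bar a)=N-2\nu,
\]
where $\nu$ is the number of $l$ with $q_l(\bar a)<0$. Put $B=2+\sum_{i<d}(c_i/c_d)^2$, so that $B(\bar a)$ bounds the roots of $P(\bar a,X)$ in absolute value. Let $Q$ be obtained by clearing denominators in
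\[
P^{2^m}\prod_{l=1}^N\big(X-B\,(q_l+q_l^{-1})\big)^2 .
\]
The root of the $l$-th new factor lies below $b$ if $q_l(\bar a)<0$, and above $b$ otherwise. So $Q(\bar a,X)$ has exactly $2^mJ+2\nu=N$ roots that are at most $b$. The pair $(Q,N)$ is as required.
\end{proof}

\section{Recursively saturated o-minimal structures}

When finitely generated models can have infinite value sets, density of $\Gamma$ no longer fills the cuts of Case 3. The right statement is then an effective form of Alling's description of the real closed fields that are $\eta_1$-sets \cite{al}.

\begin{dfn}
Let $M\models T$. We say that $G$ is \emph{computably $\eta_1$} if, for all computable sequences $(b_n)$ and $(c_n)$ in $M$ with $v(b_m)<v(c_n)$ for all $m,n$, some $h\in G$ satisfies $v(b_n)<h<v(c_n)$ for all $n$. We allow $c_n=0$.

A \emph{computable nest} is a sequence of balls
\[
\{y\mid v(y-b_n)\ge v(c_n-b_n)\},
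\]
where $(b_n)$ and $(c_n)$ are computable, $b_n\le c_n$, and $[b_0,c_0]\supseteq[b_1,c_1]\supseteq\cdots$.

We call $M$ \emph{exponential} if it defines an isomorphism from $(M,+,<)$ onto $(M^{>0},\cdot,<)$.
\end{dfn}

\begin{theo}\label{general}
Let $M$ be any o-minimal expansion of a real closed field in a computable language. Then $M$ is recursively saturated if and only if
\begin{enumerate}[(a)]
\item $G$ is computably $\eta_1$;
\item $k$ is a Scott set, and $A_g\subseteq k$ for some $g>0$;
\item every computable nest has a common point in $M$.
\end{enumerate}
If the theory of $M$ has finite rank, {\rm(c)} may be replaced by condition {\rm(iii)} of Theorem \ref{main}. If $M$ is exponential, it is recursively saturated if and only if $G$ is computably $\eta_1$ and $k$ is a Scott set.
\end{theo}

\begin{proof}
Suppose that $M$ is recursively saturated. Condition (b) holds by the necessity part of Theorem \ref{main}. For (a), realize $\{j|c_n|<x<|b_n|/j\mid j\ge1,\ n\in\omega\}$. For (c), realize $\{b_n\le x\le c_n\mid n\in\omega\}$.

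\medskip
Suppose that (a)--(c) hold. By Lemma \ref{slow}(a), conditions (a) and (c) extend to relatively computable sequences. In the case of (a), one first replaces $b_n$ by $\min_{i\le n}|b_i|$ and $c_n$ by $\max_{i\le n}|c_i|$. We verify $(\beta)$ and $(\gamma)$ of Lemma \ref{crit}.

Let $X=\tp(\bar a)$, and choose $t>0$ such that $g=v(t)$ is as in (b). Compute from $X$ rationals $q_n<\rho(X)<q_n'$ converging to $\rho(X)$. Applying (a) to $(t^{q_n})$ and $(t^{q_n'})$ gives $h\in G$ with $(h:g)=\rho(X)$. So $\rho(X)\in k$, which proves $(\beta)$.

For $(\gamma)$, we keep the notation and the three cases from the proof of Theorem \ref{main}.

\medskip\noindent
{\bf Case} 1 ({\em Immediate}). Given $d\in K$, choose $d',d''\in K$ with
\[
v(x-d)<v(x-d')<v(x-d'').
\]
The closed interval with centre $d'$ and radius $2|d''-d'|$ contains $x$, and its length has value $v(x-d')>v(x-d)$. Using $p$, list all closed intervals with endpoints in $K$ that contain $x$. Let $[b_n,c_n]$ be the intersection of the first $n+1$ of them. By (c), the corresponding balls have a common point $y\in M$. Then $v(x-y)\ge v(c_n-b_n)$ for all $n$. Hence $v(x-y)>v(x-d)$ for all $d\in K$, and Fact \ref{cut} applies.

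This is the only use of (c). In finite rank, the earlier argument for Case 1 may be used instead, and it needs only (iii).

\medskip\noindent
{\bf Case} 2 ({\em Residue}). The earlier argument applies unchanged.

\medskip\noindent
{\bf Case} 3 ({\em Value}). Let $z$ be whichever of $|x-d|$ and $|x-d|^{-1}$ is less than $1$. Using $p$, list as $(b_n)$ the elements of $K$ above $z$, and as $(c_n)$ the elements of $K$ in $[0,z)$. Since $v(z)\notin H$, we have $v(b_m)<v(z)<v(c_n)$ for all $m,n$. By (a), some positive $u\in M$ has the same cut over $K$ as $z$. So one of the elements $d\pm u^{\pm1}$ realizes the cut of $x$.

\medskip
Finally, suppose that $M$ is exponential, that (a) holds, and that $k$ is a Scott set. Rescale the definable isomorphism $E$ so that $E(1)=2$. Then $E$ maps positive infinite elements to infinite elements. We show that every relatively computable decreasing sequence of closed intervals $[b_n,c_n]$ has a common point.

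We may assume $b_n<c_n$ for all $n$. By (a), there is $\varepsilon>0$ with $v(\varepsilon)>v(c_n-b_n)$ for all $n$. Then each $(c_n-b_m)/\varepsilon$ is positive infinite, so
\[
v(E(c_n/\varepsilon))<v(E(b_m/\varepsilon))\qquad\text{for all }m,n.
\]
By (a) again, some $u$ satisfies $E(b_n/\varepsilon)<u<E(c_n/\varepsilon)$ for all $n$. The point $\varepsilon E^{-1}(u)$ lies in all the intervals.

This proves (c). Applied to the intervals $I_{\tp(\bar a)\upharpoonright n}$, it also proves $(\beta)$, which was the only step that used $A_g\subseteq k$.
\end{proof}

By Miller's dichotomy \cite{mi1,mi2}, the theory of an o-minimal expansion of the real field either is polynomially bounded or has only exponential models. So one of the two simplifications in Theorem \ref{general} applies to each such theory.

\section{Sharpness of the conditions}

Unless stated otherwise, (i)--(iv) refer to Theorem \ref{main}.

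\subsection{No condition can be dropped}

We begin with the question of \cite{dkl}. For $S=\R$, the fourth condition of Theorem \ref{DKL} is vacuous. This is the only case in which it is redundant.

\begin{prop}\label{hahn}
For every Scott set $S\ne\R$ there is a real closed field of cardinality $|S|$, with residue field $S$, that satisfies conditions {\rm(i)--(iii)} of both Theorem \ref{DKL} and Theorem \ref{main} but is not recursively saturated.
\end{prop}

\begin{proof}
Let $G=\bigoplus_\Q S$, ordered lexicographically. The Hahn field $S((G))$ is real closed, with value group $G$ and residue field $S$, and all its pseudo Cauchy sequences have pseudo limits. Choose an infinite $X\subseteq\omega$ that is not in $S$ and a monomial $t$ of positive value. Let $y=\sum_{n\in X}t^n\in S((G))$.

Start with the real closure of the subfield generated by $S$, the monomials and $y$. Adjoin one pseudo limit for each $S$-computable pseudo Cauchy sequence, take the real closure, and repeat $\omega$ times. The union has cardinality $|S|$ and satisfies both versions of (i)--(iii). By Fact \ref{read}(b), $\tp(y,t)$ is not in $S$. So $(\beta)$ of Lemma \ref{crit} fails.
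\end{proof}

The fields $\R((\R))$ and $\R((\bigoplus_\Q\Q))$ satisfy (ii)--(iv), and each violates just one of the two clauses of (i). For (ii) we use the next lemma. Its key step is due to Dolich, Knight, Lange and Marker \cite[Section 2]{dklm}.

\begin{lem}\label{core}
Let $N\models T$ realize all $1$-types over sets of at most two elements. Let $S$ be a Turing ideal, and let $\bar t$ be a tuple from $N$ whose type is in $S$. Then some $M\preceq N$ containing $\bar t$ has the following properties. Its residue field is $S$, all types realized in it are in $S$, and it satisfies {\rm(i)} and {\rm(iv)}. Moreover, an $S$-computable pseudo Cauchy sequence in $M$ that has a pseudo limit in $N$ has one in $M$.
\end{lem}

\begin{proof}
Consider the elementary substructures of $N$ that contain $\bar t$ and realize only types in $S$. One of them is $\dcl(\bar t)$. By Zorn's lemma there is a maximal one, $M$.

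Let $(J_n)$ be closed intervals of $M$, possibly unbounded, whose endpoints are $S$-computable over $\bar a$. Suppose they have a common point $x\in N$. We claim that they have one in $M$. Suppose not, and let $\bar c\supseteq\bar a$ be a finite tuple from $M$. For $d\in\dcl(\bar c)$ we can decide whether $d<x$ by searching for an $n$ with $d\notin J_n$. A formula over $\bar c$ defines a finite union of points and intervals, which we can find from $\tp(\bar c)$. So $\tp(x,\bar c)$ is in $S$. Hence $\dcl(M\cup\{x\})$ realizes only types in $S$, contradicting maximality.

Apply the claim to the rational intervals around a member of $S$, and to the intervals in \eqref{pl}, \eqref{dense} and \eqref{comp}. This gives $S\subseteq k$, the assertion on pseudo limits, the required properties of $\Gamma$, and $S\subseteq A_g$. The reverse inclusions and (iv) follow from Fact \ref{read}.
\end{proof}

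Take for $N$ an $\aleph_1$-saturated real closed field, for $S$ the computable reals, and for $\bar t$ the empty tuple. The resulting field satisfies (i), (iii) and (iv), but not (ii).

\subsection{Polynomial boundedness cannot be dropped}

\begin{prop}\label{notpb}
If $T$ is not polynomially bounded, then some model of $T$ satisfies {\rm(i)--(iv)} and is not recursively saturated. Consequently, when the prime model is archimedean, {\rm(i)--(iv)} characterize the recursively saturated models of $T$ if and only if $T$ is polynomially bounded.
\end{prop}

\begin{proof}
Work in an $\aleph_1$-saturated model $N$. Take an $\bar a$-definable function $f$ that eventually exceeds each power $x^j$, and take $t>\dcl(\bar a)$. Put $K=\dcl(\bar a,t)$. Let $M$ be maximal among the elementary substructures of $N$ that contain $K$ as a cofinal subset. Then $M$ omits the computable type $x>K$.

Every decreasing sequence of bounded closed intervals $J_n$ of $M$ has a common point in $M$. The argument is the usual one for cuts in o-minimal structures \cite{ma}. Suppose there is no such point, and take a common point $x\in N$. An $M$-definable function has finitely many discontinuities, all in $M$. So it is continuous on some $J_n$, and hence bounded there by an element of $M$. Thus $K$ is cofinal in $\dcl(M\cup\{x\})$, a contradiction.

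It follows that $k=\R$, so (ii) and (iv) hold. It also follows that $M$ realizes \eqref{pl}, \eqref{comp} and the two bounded types in \eqref{dense}. The two unbounded types in \eqref{dense} are realized by $t$ and by $f(\max(b,t))$. So (i) and (iii) hold. The last assertion follows from Lemma \ref{rank} and Theorem \ref{main}.
\end{proof}

\subsection{The number of parameters cannot be bounded}

The types \eqref{dense} and \eqref{comp} have at most two parameters, and (iv) has one. It is natural to hope for a similar bound in (iii). There is none, for any $T$.

\begin{theo}\label{hier}
For every $T$ and every $n\ge1$ there is a model $N$ of $T$ such that
\begin{enumerate}[(a)]
\item any $n$ elements of $N$ lie in an $\aleph_1$-saturated elementary substructure of $N$;
\item some pseudo Cauchy sequence, computable over an $(n+1)$-tuple $\bar t$, has no pseudo limit in $N$.
\end{enumerate}
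Moreover, $\tp(\bar t)$ is computable in $T$.
\end{theo}

The proof counts independent partial derivatives. This idea comes from Hilbert's and Ostrowski's work on superpositions of analytic functions \cite{os}. The derivations we use are $T$-derivations in the sense of Fornasiero and Kaplan \cite{fk}. We prove what we need about them.

\begin{proof}
Put $m=n+1$. Choose $t_1,\dots,t_m$ with $t_i>\dcl(t_1,\dots,t_{i-1})$, and let $K=\dcl(\bar t)$. A formula holds of $\bar t$ exactly when it holds for all large $x_1$, for all large $x_2$, and so on, with the quantifiers nested in this order. So $\tp(\bar t)$ is computable in $T$.

The tuple $\bar t$ is independent. Hence the rule
\[
\partial_i\big(f(\bar t)\big)=\frac{\partial f}{\partial x_i}(\bar t),\qquad f\ \ \emptyset\text{-definable},
\]
gives well-defined commuting derivations $\partial_1,\dots,\partial_m$ of $K$, which are computable on names. If $F$ is $\emptyset$-definable and $C^1$ near $\bar u$, then
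\begin{equation}\label{chain}
\partial_i\big(F(\bar u)\big)=\sum_j\frac{\partial F}{\partial y_j}(\bar u)\,\partial_iu_j.
\end{equation}
Put $\bar t'=(t_1,\dots,t_{m-1})$ and $K'=\dcl(\bar t')$. Let $\mm$ be the set of $u\in K$ such that $|u|$ is smaller than every positive element of $K'$. This is a convex subgroup, closed under multiplication and containing $1/t_m$.

\begin{claim}\label{small}
If $0<\varepsilon\in\mm$ and $u\in K$ satisfies $|u|\le\varepsilon^{s+2}$, then $|\partial^\alpha u|<\varepsilon$ for every multi-index $\alpha$ with $|\alpha|\le s$.
\end{claim}

\begin{proof}
We first show that $\partial_i\mm\subseteq\mm$. Let $f(\bar t)\in\mm$. This means that $f(\bar t',x)\to0$ as $x\to\infty$ in $K'$. Suppose $\partial_i(f(\bar t))\notin\mm$. Then there are $b,c\in K'$ with $c>0$ such that, for all $x>b$, the function $f$ is $C^1$ near $(\bar t',x)$ and $|\frac{\partial f}{\partial x_i}(\bar t',x)|>c$. If $i=m$, the mean value theorem contradicts $f(\bar t',x)\to0$.

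Let $i<m$. Write $b$ and $c$ as values at $\bar t'$ of $\emptyset$-definable functions. As $\bar t'$ is independent, these functions are continuous near $\bar t'$, and the statements just made persist near $\bar t'$. So there is a box $U\subseteq(K')^{m-1}$ around $\bar t'$ such that, for $\bar y\in U$, we have $f(\bar y,x)\to0$, and for all $x>b+1$ the function $f$ is $C^1$ near $(\bar y,x)$ with $|\frac{\partial f}{\partial x_i}(\bar y,x)|>c/2$. Fix $\bar y\in U$ that differs from $\bar t'$ only in the $i$-th coordinate, say by $h>0$. By the mean value theorem,
\[
|f(\bar y,x)-f(\bar t',x)|\ge hc/2\qquad\text{for all }x>b+1.
\]
This is impossible, since both terms tend to $0$.

The product rule now gives $\partial_i(\varepsilon^{j+1}\mm)\subseteq\varepsilon^j\mm$. Since $u\in\varepsilon^{s+1}\mm$, we get $\partial^\alpha u\in\varepsilon\mm$ for $|\alpha|\le s$.
\end{proof}

Write $\jet_s(u)=(\partial^\alpha u)_{|\alpha|\le s}$. This tuple has length $d(s)=\binom{s+m}{m}$.

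\begin{claim}\label{avoid}
Let $Z\subseteq K^{d(s)}$ be definable with empty interior. Then every nonempty open interval of $K$ contains some $u$ with $\jet_s(u)\notin Z$.
\end{claim}

\begin{proof}
Choose $u_0$ and $\eta>0$ in $K$ such that the interval contains
\[
u_{\bar q}=u_0+\eta\sum_{|\alpha|\le s}q_\alpha\bar t^{\,\alpha}
\]
for all $q_\alpha\in\Q\cap[0,1]$. The vectors $\jet_s(\bar t^{\,\alpha})$ form a triangular matrix with diagonal entries $\alpha!$. By the product rule, $\jet_s(\eta y)$ is obtained from $\jet_s(y)$ by a triangular matrix that does not depend on $y$ and has diagonal entries $\eta$. So $\jet_s(u_{\bar q})=\Lambda(\bar q)$ for an invertible affine map $\Lambda$ of $K^{d(s)}$.

A definable subset of $K^d$ that contains a product of $d$ infinite sets has dimension $d$. This follows by induction, applied to the set of points of $K^{d-1}$ with infinite fibre. Since $\Lambda^{-1}(Z)$ has dimension less than $d(s)$, it omits some $\bar q$.
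\end{proof}

\noindent
{\em The sequence.} Computably in $T$, list all pairs $(s_j,Z_j)$ where $Z_j\subseteq K^{d(s_j)}$ is $\emptyset$-definable and closed, with empty interior. We choose $b_j\in K$ and $0<\varepsilon_j\le1/t_m$ in $K$ so that, with $\delta_j=\varepsilon_j^{s_j+2}$,
\begin{itemize}
\item the box of radius $\varepsilon_j$ about $\jet_{s_j}(b_j)$ is disjoint from $Z_j$;
\item if $j>0$, then $0<2|b_j-b_{j-1}|\le\delta_{j-1}$ and $\delta_j\le|b_j-b_{j-1}|/t_m$.
\end{itemize}
Claim \ref{avoid} provides $b_j$, and then every sufficiently small $\varepsilon_j$ works. So a search with oracle $\tp(\bar t)$ finds such a pair. The second condition makes $(b_j)$ pseudo Cauchy. By Claim \ref{small},
\begin{equation}\label{away}
\forall y\ \big(|y-b_j|\le\delta_j\to\jet_{s_j}(y)\notin Z_j\big).
\end{equation}

\medskip\noindent
{\em The model.} Let $(K^*,\partial_1,\dots,\partial_m)$ be an $\aleph_1$-saturated elementary extension of $(K,\partial_1,\dots,\partial_m)$. Both \eqref{chain} and \eqref{away} remain true there. The symbols $\dcl$ and $\dim$ still refer to the language of $T$. Every element of $\dcl(A)$ is $F(\bar u)$ with $\bar u$ an independent tuple from $A$ and $F$ $\emptyset$-definable, so that \eqref{chain} applies. Therefore
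\begin{equation}\label{dcl}
\partial_i\dcl(A)\subseteq\dcl(A\cup\partial_iA).
\end{equation}
Let $J_s(A)=\dcl\{\partial^\alpha a\mid a\in A,\ |\alpha|\le s\}$, and define
\[
N=\{u\in K^*\mid \dim J_s(u)=O(s^n)\text{ as }s\to\infty\}.
\]
By \eqref{dcl}, $\partial_iJ_s(A)\subseteq J_{s+1}(A)$. Hence $u\in\dcl(\bar a)$ implies $J_s(u)\subseteq J_s(\bar a)$. As dimension is subadditive, $N$ is definably closed, and so it is a model of $T$. It is closed under the derivations, because $J_s(\partial_iu)\subseteq J_{s+1}(u)$. It contains $\bar t$, and hence $K$.

\medskip\noindent
{\em Proof of} (b). Let $y\in K^*$ be a pseudo limit of $(b_j)$. By \eqref{pl}, $|y-b_j|\le\delta_j$ for all $j$. By \eqref{away}, $\jet_s(y)$ is independent for every $s$. So $\dim J_s(y)=\binom{s+n+1}{n+1}$, and $y\notin N$. Lemma \ref{slow}(b) replaces $(b_j)$ by a sequence computable over $\bar t$.

\medskip\noindent
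{\em Proof of} (a). Let $a_1,\dots,a_n\in N$. The $n$ linear equations
\[
\sum_{i=1}^{n+1}c_i\,\partial_ia_j=0\qquad(1\le j\le n)
\]
have a nonzero solution $\bar c$ in the field $N$. We may assume that $c_l=1$ for some $l$. Let
\[
C=\Big\{u\in K^*\ \Big|\ \sum_ic_i\,\partial_iu=0\Big\}.
\]
This set contains the $a_j$, and it is definably closed by \eqref{chain}. So it is an elementary substructure of $K^*$ in the language of $T$. It is also definable in the $\aleph_1$-saturated structure $(K^*,\partial_1,\dots,\partial_m)$, and hence it is $\aleph_1$-saturated.

It remains to show that $C\subseteq N$. Let $u\in C$, and put
\[
E_s=\dcl\big(J_s(\bar c)\cup\{\partial^\beta u\mid|\beta|\le s,\ \beta_l=0\}\big).
\]
Each $\partial_i$ maps the displayed generators into $E_{s+1}$. The only case that needs comment is
\[
\partial_l\partial^\beta u=-\partial^\beta\sum_{i\ne l}c_i\,\partial_iu,
\]
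and here the product rule gives the assertion. By \eqref{dcl}, $\partial_iE_s\subseteq E_{s+1}$. Since $u\in E_0$, it follows that $J_s(u)\subseteq E_s$. Thus
\[
\dim J_s(u)\le\sum_i\dim J_s(c_i)+\binom{s+n}{n}=O(s^n),
\]
and $u\in N$.
\end{proof}

For $T=\mathrm{RCF}$ and $n\ge2$, the field $N$ satisfies the conditions of Theorem \ref{KKMZ} with ``finite transcendence degree'' replaced by ``transcendence degree at most $n$''. Yet it is not even recursively saturated. The same phenomenon occurs over every Scott set.

\begin{cor}\label{hiercor}
Let $S$ be a Scott set with $T$ in $S$, and let $n\ge2$. Then $T$ has a model $M$ with residue field $S$ such that
\begin{enumerate}[(a)]
\item $M$ satisfies {\rm(i)}, {\rm(ii)} and {\rm(iv)}, and realizes only types in $S$;
\item every $S$-computable pseudo Cauchy sequence lying in an elementary substructure of dimension at most $n$ has a pseudo limit;
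\item some pseudo Cauchy sequence computable over $n+1$ parameters has no pseudo limit.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma \ref{core} to the model $N$ and the tuple $\bar t$ of Theorem \ref{hier}.
\end{proof}

One case is left undecided by Theorem \ref{main} and Proposition \ref{notpb}. A polynomially bounded theory with non-archimedean prime model need not have finite rank. Theorem \ref{general} describes its recursively saturated models, but we do not know whether the simpler conditions (i)--(iv) can ever suffice for a theory of infinite rank.

\end{document}
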